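\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{hyp}{Hypothesis (H)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calQ}{\mathcal Q}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}

\title{Hilbert's tenth problem for quadric bundles over tori and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
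We study which members of a family of quadrics have rational points when the parameter runs through a finitely generated group. We prove that no algorithm decides whether finitely many quaternary quadratic forms with polynomial coefficients become isotropic at some tuple of powers of $2$. Assuming an unproved finiteness statement for one conic bundle over $E\colon y^2=x^3-2x$, we prove that Hilbert's tenth problem over $\Q$ is undecidable for smooth projective varieties geometrically birational to $E^m\times\mathbb P^n$. We also answer a question of Berg and Nakahara, unconditionally, for conic bundles over elliptic curves whose nonsplit fibers lie over rational points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rational points of a family of quadrics over a commutative algebraic group, with the parameter restricted to a finitely generated subgroup. Taken separately, the fibers and the base are well understood. The fibers satisfy the Hasse principle, and by the Mordell--Lang theorem a subvariety of the base meets the subgroup in finitely many cosets. We show that together they can encode any listable (recursively enumerable) set of integers. We prove this unconditionally over tori. Over powers of an elliptic curve we reduce it to a finiteness statement about a single conic bundle surface, which we have not been able to prove.

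\subsection*{Undecidability}
Poonen \cite{Poo} and Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CTPS} found fibrations over curves with finitely many rational points for which the \'etale Brauer--Manin obstruction is insufficient. Berg and Nakahara \cite[Thm.~1.1]{BN} did the same for a conic bundle over an elliptic curve of positive rank. One may ask whether some finer obstruction, or any algorithm at all, can handle fibrations of this kind. For the multiplicative group the answer is no.

\begin{thm}\label{thm:torus}
No algorithm decides, given finitely many diagonal quaternary quadratic forms with coefficients in $\Z[x_1,\dots,x_m]$, whether there is $n\in\Z^m$ such that all of them are isotropic over $\Q$ at $(2^{n_1},\dots,2^{n_m})$. Moreover, every listable subset of $\Z$ is the image of the set of such $n$ under an affine-linear map $\Z^m\to\Z$, for a suitable choice of forms.
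\end{thm}

Now let $E$ be the curve $y^2=x^3-2x$. A descent by $2$-isogeny gives $E(\Q)\simeq\Z\oplus\Z/2\Z$.

\begin{hyp}
There is a point $P_1\in E(\Q)$ of infinite order such that the conic
\begin{equation}\label{eqn:H}
u^2-2v^2=y(P_1)\,y(\ell P_1)\,w^2
\end{equation}
has a rational point for only finitely many primes $\ell$.
\end{hyp}

These conics are fibers of one conic bundle over $E$. The hypothesis is a variant, for prime indices only, of the conjecture of Cornelissen and Zahidi on inert primitive divisors \cite{CZ}. See Remark~\ref{rmk:H} for the evidence.

By a \emph{multiquadric bundle} over $E^m$ we mean a morphism $\phi\colon X\to E^m$ from a smooth projective integral $\Q$-variety whose generic fiber is a product of smooth quadric surfaces.

\begin{thm}\label{thm:elliptic}
Assume \textup{(H)}. No algorithm decides whether a multiquadric bundle over a power of $E$ has a rational point. This holds already for bundles of bounded dimension that are geometrically birational to $E^m\times\mathbb P^n$. Moreover, every listable subset of $\Z$ equals $\lambda(\phi(X(\Q)))$ for some such bundle and some affine-linear map $\lambda\colon E(\Q)^m/\mathrm{torsion}\to\Z$.
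\end{thm}

Thus, under (H), no obstruction that can be certified by a finite computation explains all failures of the Hasse principle on these varieties.

Hilbert's tenth problem over $\Q$ was recently shown to be undecidable by OpenAI \cite{OAI}, and Bhargava and Burungale \cite{BB} proved that $\Z$ is Diophantine in $\Q$; see also \cite{KPV}. These proofs implement a strategy of Pheidas \cite{Ph00}. They restrict the poles of a rational number by means of auxiliary genus one curves or Kummer surfaces, and they use a height bound that comes from modularity. They do not address varieties fibered in rational varieties over an abelian variety. Our proofs use neither ingredient.

\subsection*{Cosets in the image of the rational points}
For a conic bundle $\phi\colon X\to E$ over an arbitrary elliptic curve, Berg and Nakahara ask whether the image of the rational points contains a coset of a finite index subgroup \cite[Question~3.2]{BN}. They show that it does not for Ch\^atelet conic bundles over $\Q$ with a nonsplit fiber over a rational point, under conditions on the Galois representations of $E$. Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN} prove density estimates along cyclic subgroups under other conditions. We show that this coarser question has a geometric answer, with no Galois hypothesis.

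\begin{thm}\label{thm:coset}
Let $E$ be an elliptic curve of positive rank over a number field $k$. Let $\phi\colon X\to E$ be a conic bundle whose nonsplit fibers all lie over points of $E(k)$. The following are equivalent:
\begin{enumerate}
\item $\phi(X(k))$ contains a coset of a finite index subgroup of $E(k)$.
\item For some $P\in E(k)$ and $N\ge1$, the pullback of $X$ along $Q\mapsto P+NQ$ has a section.
\end{enumerate}
\end{thm}

\subsection*{Reduction at inert primes}
Following Pheidas \cite{Ph00} and Cornelissen--Zahidi \cite{CZ}, we use quadratic forms to compare the inert primes at which two multiples $mP$ and $nP$ reduce to the identity. At best this expresses $m\mid n$, and the existential theory of addition and divisibility is decidable \cite{Lip}. Denef \cite{Den} showed, however, that it becomes undecidable when divisibility is taken in $\Z[1/2]$.

Our main observation is that this localization can be made to happen. The work \cite[\S4]{BN} studies how $\#E(\F_p)$ is correlated with the splitting of $p$ in a quadratic field. We use an extreme case, in which $P$ has odd order modulo \emph{every} inert prime, so that the quadrics do not see the power of $2$ in an index. We do not obtain the full divisibility relation, but only its effect on the largest prime factor. Most of the proof consists in showing that this is enough.

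Section~\ref{sec:und} derives Theorems~\ref{thm:torus} and~\ref{thm:elliptic} from a list of arithmetic properties, Proposition~\ref{prop:input}. Section~\ref{sec:coset} proves Theorem~\ref{thm:coset}. Section~\ref{sec:red} proves Proposition~\ref{prop:input}, and is the only place where (H) enters.

\section{Undecidability for families of quadrics}\label{sec:und}

We treat two cases at once. Each has a group $G$, written additively, a subgroup $\Gamma\simeq\Z\oplus\Z/2\Z$ of $G(\Q)$, and two rational functions $t,s$ on $G$.
\begin{itemize}
\item[(M)] $G=\Gm$, $\Gamma=\pm2^\Z$, $t=x-1$ and $s=x+1$.
\item[(E)] $G=E\colon y^2=x^3-2x$, $\Gamma=E(\Q)$, $t=x/y$ and $s=x^2+2$. Here we assume (H).
\end{itemize}
For $P\in\Gamma$ of infinite order put $t_n=t(nP)$ and, for $n\ne0$, $s_n=s(nP)$. The function $t$ is regular at every $nP$, and $t_n=0$ only for $n=0$. For an odd prime $p$, let $o_p$ be the order of $P$ modulo $p$. Let $\Omega$ be the set of primes $p\equiv\pm3\pmod 8$, which are the primes inert in $\Q(\sqrt2)$. A \emph{witness} for a prime $\ell$ is a prime $p\in\Omega$ such that $p>\ell$, $o_p=\ell$ and $v_p(t_\ell)$ is odd.

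\begin{prop}\label{prop:input}
There are an even integer $N>0$, a generator $P$ of $N\Gamma$, a prime $b\in\Omega$ and a constant $C$ with the following properties.
\begin{enumerate}[(a)]
\item Let $p\in\Omega$. Then $o_p$ is odd. If $o_p\nmid n$ then $v_p(t_n)=0$, and if $o_p\mid n$ then $v_p(t_n)=v_p(t_{o_p})+v_p(n/o_p)>0$. Also $o_3=1$.
\item If the odd part of $m\neq0$ is $\pm1$ modulo $8$, the quaternion algebra $(2,t_m)$ is unramified at $2$.
\item Every prime $\ell>C$ has a witness.
\item Let $w\equiv1\pmod{o_b}$ be a power of $2$. Then $v_b(s_w)=0$. The algebra $(b,s_w)$ is ramified exactly at $b$ and at a nonempty set $\Sigma_w$ of other odd primes. Each $p\in\Sigma_w$ satisfies $p>w$, $v_p(s_w)>0$ and
\[
v_p(t_n)=\begin{cases}v_p(s_w)+v_p(n)&\text{if }2w\mid n,\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
In case \textup{(M)} one can take $N=4$ and $P=16$, and every prime $\ell\ge5$ has a witness.
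\end{prop}

We fix these data for the rest of the section, with $C\ge11$.

\subsection{Conditions imposed by quadrics}
We must keep track of degenerate fibers, since a projective model may have rational points on them. Identify $x\in\Z^m$ with $(x_1P,\dots,x_mP)\in G^m(\Q)$. Let $\calQ$ be a finite set of nondegenerate diagonal quaternary forms over $\Q(G^m)$. Call $x$ a \emph{weak solution} if each form in $\calQ$ whose coefficients are regular at $x$ specializes to a form with a nontrivial rational zero. Call $x$ a \emph{strong solution} if, in addition, all coefficients of all the forms are regular and nonzero at $x$.

A \emph{condition} on $\Z^r$ consists of such a set $\calQ$ and an affine-linear map $\lambda\colon\Z^m\to\Z^r$. It \emph{holds weakly} (resp.\ \emph{strongly}) at the images of the weak (resp.\ strong) solutions. A set $D\subset\Z^r$ is \emph{definable} if some condition holds strongly at every point of $D$ and holds weakly only at points of $D$. For example, cosets of subgroups of $\Z^r$ are definable, with $\calQ=\emptyset$.

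\begin{lem}\label{lem:logic}
Conditions can be combined effectively by conjunction, affine-linear substitution and existential quantification. The resulting condition holds strongly wherever the formula is true with its constituents read strongly. It holds weakly only where the formula is true with its constituents read weakly.
\end{lem}

\begin{proof}
An affine-linear map $\mu\colon\Z^{m'}\to\Z^m$ extends to a morphism $G^{m'}\to G^m$. If its image meets the open set where all coefficients are regular and nonzero, let $\mu^*\calQ$ consist of the pulled back forms. Otherwise let it consist of $\langle1,1,1,1\rangle$. In both cases, if $\mu(x)$ is a strong solution then so is $x$, and if $x$ is a weak solution then so is $\mu(x)$.

The fiber product of two affine-linear maps to $\Z^r$ is either empty or an affine-linear image of some $\Z^{m'}$. In the first case use $\langle1,1,1,1\rangle$, and in the second pull back to $\Z^{m'}$. This gives conjunction and substitution. For quantification, compose $\lambda$ with a projection.
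\end{proof}

Denef, and later Kim and Roush \cite{KR}, used isotropy of quadratic forms to test valuations. We use the forms
\[
Q(a,f,g)=\langle1,\,-a,\,-f,\,af(f+g^2)\rangle .
\]

\begin{lem}\label{lem:local}
Let $a,f\in\Q^\times$ and $g\in\Q$.
\begin{enumerate}
\item Suppose that $Q(a,f,g)$ is isotropic and that $(a,f)$ is ramified at an odd prime $p$ with $v_p(f)>0$. Then $v_p(g)>0$.
\item Suppose that $f+g^2\ne0$ and that every ramified place of $(a,f)$ is an odd prime $p$ with $2v_p(g)>v_p(f)$. Then $Q(a,f,g)$ is isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v_p(g)\le0$ then $f+g^2\in\Q_p^{\times2}$. Over $\Q_p$ the form is then the norm form of the division algebra $(a,f)$, so it is anisotropic.

(2) At an unramified place the subform $\langle1,-a,-f\rangle$ is isotropic. At a ramified prime $f$ is not a square, and $f+g^2\in f\Q_p^{\times2}$. A quaternary form over $\Q_p$ with nonsquare discriminant is isotropic. Now apply the Hasse--Minkowski theorem.
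\end{proof}

Let $R(m,n)$ be the condition given by the form $Q(2,t_m,t_n)$. Its coefficients are regular at every point of $\Z^2$.

\begin{lem}\label{lem:R}
Let $m\ne0$.
\begin{enumerate}
\item If the odd part of $m$ is $\pm1$ modulo $8$ and divides $n$, then $R(m,n)$ holds strongly.
\item Suppose that $R(m,n)$ holds weakly. If a prime $\ell\mid m$ has a witness not dividing $m$, then $\ell\mid n$. In particular, if the largest prime factor of $m$ exceeds $C$, then it divides $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition~\ref{prop:input}(a),(b), the algebra $(2,t_m)$ can ramify only at primes $p\in\Omega$ with $o_p\mid m$. For any such prime $o_p$ is odd, so $o_p\mid n$ and $v_p(t_n)\ge v_p(t_m)>0$. The case $p=3$ shows that $t_m+t_n^2\ne0$. Apply Lemma~\ref{lem:local}(2).

(2) Let $p\nmid m$ be a witness for $\ell$. Then $v_p(t_m)=v_p(t_\ell)$ is odd and positive, so $(2,t_m)$ is ramified at $p$. By Lemma~\ref{lem:local}(1) we get $v_p(t_n)>0$, so $\ell=o_p$ divides $n$. The last assertion holds because a witness for $\ell$ is larger than $\ell$.
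\end{proof}

\subsection{Powers of two}
Let $M$ be the product of $o_b$ and all odd primes up to $C$. Let $k_0$ be the order of $2$ modulo $M$, and put
\[
q=2^{k_0},\qquad U=\{q^k: k\ge1\}.
\]
Since $5\cdot7\cdot11\mid M$, we have $k_0\ge60$. Also $q>M>C$.

Let $g$ be one of the functions $t_n$ or $t_n/t_{n'}$, and let $S(w;g)$ be the condition given by $Q(b,s_w,bg)$. Suppose that $w\in U$ and, in the second case, $n'\ne0$. Lemma~\ref{lem:local} and Proposition~\ref{prop:input}(d) give:
\begin{enumerate}[(S1)]
\item if $S(w;g)$ holds weakly, then $v_p(g)>0$ for all $p\in\Sigma_w$;
\item if $v_b(g)\ge0$ and $v_p(g)\ge v_p(s_w)$ for all $p\in\Sigma_w$, then $S(w;g)$ holds strongly.
\end{enumerate}
In (S2), $s_w+b^2g^2$ is nonzero because it is a $b$-adic unit. By Proposition~\ref{prop:input}(a), the requirement $v_b(g)\ge0$ is automatic for $g=t_n$, and also for $g=t_n/t_{n'}$ when $n'\mid n$.

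\begin{lem}\label{lem:U}
The set $U$ is definable. So are the relations $w<w'$ on $U^2$ and $w'=zw$ on $U^3$.
\end{lem}

\begin{proof}
Consider the condition ``$w\equiv1\pmod M$ and $R(w,1)$''. It holds strongly at $q^k$ for $k\ge0$. If it holds weakly, then $w$ has no prime factor above $C$ and is prime to $M$, so $w=\pm2^i$. Since $-1$ is not a power of $2$ modulo $7$, we get $w=q^k$. Multiplying by $q$ defines $U$.

For $w,w'\in U$, the condition $S(w;t_{w'})$ defines the relation $2w\mid w'$, by (S1), (S2) and Proposition~\ref{prop:input}(d). This is the relation $w<w'$.

For the product, let $z,w,w'\in U$. We treat the two cases separately.

\emph{Case} (M). Impose
\[
z<w',\qquad R(w-1,w'-z),\qquad R(w'-z,w-1).
\]
These hold strongly if $w'=zw$. Suppose that they hold weakly, and write $w=2^a$ and $w'/z=2^{a'}$, with $a,a'\ge k_0$. By Zsigmondy's theorem there is a prime $\ell>a$ modulo which $2$ has order $a$. A witness $p$ for $\ell$ cannot divide $2^a-1$, since then $\ell=o_p$ would divide $a$. So Lemma~\ref{lem:R}(2) gives $\ell\mid 2^{a'}-1$, that is, $a\mid a'$. The same argument gives $a'\mid a$.

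\emph{Case} (E). The point $P$ chosen in \S\ref{sec:red} satisfies $v_2(t_n)=v_2(t_1)+v_2(n)$; see \eqref{eqn:2adic}. Hence $\rho=t_{w'}t_1/(t_wt_z)$ has $v_2(\rho)=v_2(w'/wz)\in k_0\Z$. Impose the two forms
\[
\langle1,1,1,-(1+7g^2)\rangle,\qquad g=4\rho,\quad g=4/\rho .
\]
Such a form is isotropic over $\Q$ if and only if $-(1+7g^2)\notin\Q_2^{\times2}$. If $w'=zw$ then $v_2(g)=2$ for both choices of $g$, and both forms are isotropic. Otherwise $v_2(g)\le-2$ for one choice, and then $-(1+7g^2)\in-7\Q_2^{\times2}=\Q_2^{\times2}$.
\end{proof}

Next we obtain exponential growth.

\begin{lem}\label{lem:growth}
There is a condition $w\prec w'$ with the following properties. If it holds weakly, then $w,w'\in U$ and $w'>2^w$. For every $w\in U$ it holds strongly for some $w'$.
\end{lem}

\begin{proof}
The condition asks that $w,w'\in U$ and that there be $w_1\in U$ with
\[
qw<w_1,\qquad qw<w',\qquad S(w;t_{n_1}/t_{qw}),\qquad S(w;t_{n_2}/t_{n_1}),
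\]
where $n_1=w_1-qw$ and $n_2=w'-qw$.

Suppose that it holds weakly. Then $n_i=qw(2^{a_i}-1)$ with $a_i\ge1$. Take $p\in\Sigma_w$. By (S1), $0<v_p(t_{qw})<v_p(t_{n_1})<v_p(t_{n_2})$, so Proposition~\ref{prop:input}(d) gives
\[
0<v_p(2^{a_1}-1)<v_p(2^{a_2}-1).
\]
If $d$ is the order of $2$ modulo $p$ and $d\mid a$, then $v_p(2^a-1)=v_p(2^d-1)+v_p(a)$. Hence $p\mid a_2$, and $w'>2^p>2^w$.

Conversely, given $w\in U$, put $A=\prod_{p\in\Sigma_w}p^{v_p(s_w)}$ and choose $a\ge1$ with $q^a\equiv1\pmod A$. Take $w_1=q^{a+1}w$ and $w'=q^{aA+1}w$. Then $n_1/(qw)$ and $n_2/n_1$ are integers divisible by $A$, so (S2) applies.
\end{proof}

\subsection{Multiplication}
Stewart and Tijdeman \cite[Thm.~1]{ST} proved that coprime positive integers with $\alpha+\beta=\gamma$ satisfy $\log\gamma\le\kappa\rad(\alpha\beta\gamma)^{15}$, for an absolute constant $\kappa$. The product of the primes up to $Y$ is at most $4^Y$. So there is $j\ge1$ such that the $j$-fold iterate $F$ of $Y\mapsto2^Y$ has the following property:
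\begin{equation}\label{eqn:ST}
\begin{gathered}
\text{if $\alpha+\beta=\gamma$ in coprime nonzero integers with no prime factor above $Y$,}\\
\text{then }\max(|\alpha|,|\beta|,|\gamma|)\le F(Y).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bound}
There is a condition $x\ll w$ on $\Z^2$ with the following properties. If it holds weakly, then $w\in U$ and $w>F(2^B)$, where $B=\max(|x|,q)$. For every $x$ it holds strongly for all large $w\in U$.
\end{lem}

\begin{proof}
The condition asks for $w_0,\dots,w_{2j+1}\in U$ with
\[
R(8x-1,w_0-1),\qquad R(8x+1,w_0-1),\qquad w_0\prec w_1\prec\dots\prec w_{2j+1}<w .
\]
To satisfy it strongly, start with $w_0\equiv1\pmod{64x^2-1}$. If it holds weakly, then by Lemma~\ref{lem:R}(2) no prime factor of $8x\pm1$ exceeds $w_0$. Applying \eqref{eqn:ST} to $(8x-1)+2=8x+1$ gives $B\le F(w_0)$. Now apply Lemma~\ref{lem:growth} to each of the $2j+1$ steps.
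\end{proof}

\begin{prop}\label{prop:shift}
The set $\{(x,y,z)\in\Z^2\times U: y=zx\}$ is definable.
\end{prop}

\begin{proof}
Ask that $z\in U$ and that there be $w,w'\in U$ with
\[
w'=zw,\qquad x\ll w,\quad y\ll w,\quad z\ll w,\qquad R(m,n),
\]
where $m=w+8x+1$ and $n=w'+8y+z$. Note that $m\equiv1\pmod8$ and
\[
n-zm=8(y-zx).
\]
If $y=zx$, everything holds strongly for large $w$, by Lemma~\ref{lem:R}(1).

Suppose that everything holds weakly, and put $B=\max(|x|,|y|,z)\ge q$. The numbers $C$, $|8x+1|$ and $8|y-zx|$ are all less than $2^B$, while $w>F(2^B)$. By \eqref{eqn:ST}, applied to $w+(8x+1)=m$, the largest prime factor $\ell$ of $m$ exceeds $2^B$. By Lemma~\ref{lem:R}(2), $\ell$ divides $n$, and so it divides $8(y-zx)$. Hence $y=zx$.
\end{proof}

The last step uses a congruence taken from Pheidas \cite{Ph87}.

\begin{prop}\label{prop:mult}
The set $\{(x,y,u)\in\Z^3:u=xy\}$ is definable.
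\end{prop}

\begin{proof}
Ask for $z,z'\in U$ and $k,l\in\Z$ with $x\ll z$, $y\ll z$, $u\ll z$ and
\[
z'-1=x(z-1)+k(z-1)^2,\qquad y(z'-1)=u(z-1)+l(z-1)^2 .
\]
These equations use only addition and multiplication by $z$ or $z'$, so Proposition~\ref{prop:shift} defines them. They imply $z-1\mid u-xy$. Lemma~\ref{lem:bound} gives $z-1>|u-xy|$, so $u=xy$.

Conversely, let $u=xy$. Take $z\in U$ large and $z'=z^a$, where $a\ge1$ and $a\equiv x\pmod{z-1}$. Then $(z'-1)/(z-1)\equiv x\pmod{z-1}$, so $k$ and $l$ exist.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:torus} and \ref{thm:elliptic}}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, a listable set $D\subset\Z$ is a projection of the set of integer zeros of a polynomial. So $D$ is definable, by Proposition~\ref{prop:mult} and Lemma~\ref{lem:logic}.

Given a condition $(\calQ,\lambda)$, pull its forms back along $[N]\colon G^m\to G^m$. Identify $\Gamma^m/\mathrm{torsion}$ with $\Z^m$ through the surjection $[N]\colon\Gamma^m\to(\Z P)^m$. In each case we produce a solution set that lies between the strong and the weak solutions of $\calQ$.

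In case (M), multiply each pulled back form by the least common denominator of its coefficients. That denominator is nonzero wherever the coefficients are regular. So the set of $n$ for which the resulting forms are all isotropic at $(2^{n_1},\dots,2^{n_m})$ contains the strong solutions and consists of weak solutions.

In case (E), let $V\subset E^m$ be the open set where all coefficients of the pulled back forms are regular and nonzero. Let $\phi\colon X\to E^m$ be a smooth projective compactification of the fiber product of the quadrics over $V$. Every strong solution is the class of a point of $\phi(X(\Q))$. Conversely, let $\xi\in X(\Q)$. Since $X$ is smooth, there is a valuation ring of $\Q(X)$ with residue field $\Q$ dominating $\mathcal O_{X,\xi}$. Each form has a nontrivial zero over $\Q(X)$, which we scale to be primitive over this ring. If the coefficients are regular at $\phi(\xi)$, this zero reduces to a nontrivial zero of the specialized form. So the class of $\phi(\xi)$ is a weak solution. Each of our forms has a constant binary subform, hence is isotropic over $\overline\Q(E^m)$. Thus $X$ is geometrically birational to $E^m\times\mathbb P^n$.

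Applying this to a condition that defines $D$ proves the last assertion of each theorem. Now fix an undecidable listable set $D$. For $d\in\Z$, substituting $d$ into its definition gives a condition on $\Z^0$. This condition holds strongly if $d\in D$, and does not hold weakly if $d\notin D$. The substitution and the constructions above, including resolution of singularities, are effective. They do not increase $m$ or the number of forms. An algorithm as in either theorem would therefore decide $D$. \qed

\medskip
Mazur conjectured that the closure of $X(\Q)$ in $X(\R)$ always has finitely many connected components. This fails in general \cite{BB}, and under (H) it fails within our class.

\begin{cor}
Assume \textup{(H)}. There is a multiquadric bundle $X\to E^m$ such that the closure of $X(\Q)$ in $X(\R)$ has infinitely many connected components.
\end{cor}

\begin{proof}
Choose an infinite listable set $D$ such that the points $nP$, for $n\in D$, converge to the origin in $E(\R)$. Let $X$ and $\lambda$ be as in Theorem~\ref{thm:elliptic}. The map $\xi\mapsto\lambda(\phi(\xi))P$ extends to a morphism $X\to E$. It sends the closure of $X(\Q)$ onto an infinite countable set, so it is constant on each connected component of that closure.
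\end{proof}

\section{Cosets of soluble fibers}\label{sec:coset}

In this section $E$ is any elliptic curve over a number field $k$, and $\phi\colon X\to E$ is a conic bundle with smooth projective total space. Let $\alpha\in\Br k(E)$ be the class of the generic fiber. It is ramified exactly below the nonsplit fibers. Its residue there is the quadratic extension over which the two components of the fiber are defined.

Fix $N\ge2$ and put $T=\prod_{\ell\mid N}T_\ell E$. We use two standard facts. First, the image of $\Gal(\bar k/k)$ in $\Aut T$ contains an open subgroup of the scalars $\prod_{\ell\mid N}\Z_\ell^\times$. This follows from \cite{Ser}, or from the theory of complex multiplication. Second, if $D\in E(k)$ has infinite order, then the Kummer map identifies $\Gal\bigl(k(N^{-\infty}D)/k(E[N^\infty])\bigr)$ with an open subgroup of $T$ \cite[Thm.~1]{Ber}.

\begin{prop}\label{prop:coset}
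Suppose that the fiber over $R\in E(k)$ is nonsplit, with residue $L=k(\sqrt a)$. Suppose that $P+NE(k)\subset\phi(X(k))$ and that $D=R-P$ has infinite order. Then for all large $i$, the field $k(Q)$ contains $L$ for every $Q\in E(\bar k)$ with $N^iQ=D$.
\end{prop}

\begin{proof}
The conclusion for one $i$ implies it for all larger $i$. Suppose that it fails for every $i$. By compactness there are points $Q_i$ with $Q_0=D$ and $NQ_{i+1}=Q_i$ such that $K=\bigcup_ik(Q_i)$ does not contain $L$.

The compatible systems of division points of $D$ form a torsor under $T$, on which the Galois group acts by affine maps. By the second fact, its image contains an open subgroup of translations. This subgroup has finitely many orbits, so the image of $\Gal(\bar k/K)$ in $\Aut T$ has finite index in that of $\Gal(\bar k/k)$. By the first fact, the image of $\Gal(\bar k/KL)$ therefore contains an open group of scalars. Take an element of $\Gal(\bar k/K)$ that is nontrivial on $L$, and multiply it by an element of $\Gal(\bar k/KL)$ acting as a suitable scalar. We obtain $\sigma\in\Gal(\bar k/K)$ that is nontrivial on $L$ and has no eigenvalue $1$ on $T_\ell E$ for any $\ell\mid N$. So $E[N^\infty]^\sigma$ is killed by some $N^e$.

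By the Chebotarev theorem, infinitely many primes $\mathfrak p$ of $k$ have a Frobenius element agreeing with $\sigma$ on $L(E[N^{e+1}],Q_e)$. Take one whose residue characteristic $p$ is large. It is inert in $L$. The $N$-primary part of $E(\F_{\mathfrak p})$ is killed by $N^e$, and $D$ reduces into $N^eE(\F_{\mathfrak p})$. Hence the order $d$ of $D$ modulo $\mathfrak p$ is prime to $N$.

Let $t=x/y$ be the usual parameter at the origin. The valuations of $t(dD)$ and $t(pdD)$ at $\mathfrak p$ are positive and differ by $1$ \cite[IV.6.4]{Sil}. Choose $n\in\{d,pd\}$ giving an odd valuation, and choose $c$ prime to $p$ with $cn\equiv1\pmod N$. Then
\[
Z=R-cnD=P+(1-cn)D
\]
lies in $P+NE(k)$, and $v_{\mathfrak p}(t(Z-R))$ is odd and positive.

The class $\alpha-(a,t(\,\cdot-R))$ is unramified at $R$. After finitely many primes are inverted, it extends to an Azumaya algebra on a neighborhood of the section $R$ in a model of $E$. Since $p$ is large and $Z\equiv R\pmod{\mathfrak p}$, its value at $Z$ comes from $\Br\mathcal O_{\mathfrak p}=0$. For the same reasons, and since $Z\neq R$, the fiber over $Z$ is smooth. So $\alpha(Z)=(a,t(Z-R))\ne0$ in $\Br k_{\mathfrak p}$, and that fiber has no rational point. This is a contradiction.
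\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
A section as in (2) shows that $P+NE(k)\subset\phi(X(k))$. Conversely, suppose that $P+NE(k)\subset\phi(X(k))$, with $N\ge2$. Move $P$ within this coset so that its fiber is smooth and $R-P$ has infinite order for every ramification point $R$ of $\alpha$. Put $\psi(Q)=P+N^iQ$ with $i$ large. By Proposition~\ref{prop:coset}, all residues of $\psi^*\alpha$ vanish, so $\psi^*\alpha\in(\Br E)[2]$. Its value at the origin is $\alpha(P)=0$.

The classes in $\Br E$ that vanish at the origin form the group $H^1(k,\operatorname{Pic}^0E_{\bar k})$, on which $[2]^*$ acts as multiplication by $2$. Hence $\alpha$ is killed by pullback along $Q\mapsto P+2N^iQ$. The generic fiber of this pullback has a rational point, which extends to a section.
\end{proof}

\section{Reduction at inert primes}\label{sec:red}

We return to the notation of \S\ref{sec:und} and prove Proposition~\ref{prop:input}.

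\begin{proof}[Proof of Proposition \ref{prop:input} in case \textup{(M)}]
Take $P=16$ and $b=5$, so that $t_n=16^n-1$ and $s_n=16^n+1$.

(a) For $p\in\Omega$ we have $8\nmid p-1$, so the fourth power $16$ has odd order modulo $p$. The valuation formula is the usual lifting of the exponent.

(b) For $m\ne0$ we have $t_m\in\pm\Q_2^{\times2}$, and $(2,-1)=0$.

(c) Let $\ell\ge5$ be prime. The integer $(4^\ell-1)/3$ is prime to $3$ and is congruent to $5$ modulo $8$. So some $p\in\Omega$ other than $3$ divides it to an odd power. Both $4$ and $16$ have order $\ell$ modulo $p$. Thus $p>\ell$, and $v_p(t_\ell)=v_p(4^\ell-1)$ is odd.

(d) The integer $s_w$ is positive, and is congruent to $1$ modulo $8$ and to $2$ modulo $5$. So $(5,s_w)$ is ramified at $5$, and not at $2$ or $\infty$. By Hilbert reciprocity $\Sigma_w\ne\emptyset$. Each $p\in\Sigma_w$ divides $16^w+1$. Hence $o_p=2w$, $p>w$ and $v_p(t_{2w})=v_p(s_w)$. Lifting the exponent gives the formula.
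\end{proof}

Now let $E$ be the curve $y^2=x^3-2x$. It has good reduction at all odd primes, and
\begin{equation}\label{eqn:dup}
x(2Q)=\Bigl(\frac{x(Q)^2+2}{2y(Q)}\Bigr)^2 .
\end{equation}
For an odd prime $p$ and $Q\in E(\Q)$ of infinite order, put $\nu_p(Q)=\max(0,-v_p(x(Q))/2)$. If $\nu_p(Q)>0$, then $v_p(t(Q))=\nu_p(Q)$ and $\nu_p(nQ)=\nu_p(Q)+v_p(n)$ \cite[IV.6.4, VII.2.2]{Sil}.

\begin{lem}\label{lem:E}
Let $p$ be an odd prime and let $Q\in E(\Q)$ have infinite order.
\begin{enumerate}
\item If $p\in\Omega$, then $8\nmid\#E(\F_p)$.
\item We have $v_p(y(Q))\equiv\nu_p(2Q)\pmod2$. If $\nu_p(2Q)=0$, then $v_p(t(Q))=0$.
\item If $Q$ reduces to $(0,0)$, then $v_p(t(Q))=v_p(x(Q))/2=\nu_p(2Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p\equiv3\pmod8$, then $\#E(\F_p)=p+1$, because $x^3-2x$ is an odd function and $-1$ is not a square. If $p\equiv5\pmod8$, neither $2$ nor $-2$ is a square. So $(0,0)$ is the only point of order $2$, and by \eqref{eqn:dup} there is no point of order $4$.

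(2), (3) If $\nu_p(Q)>0$, then $v_p(y(Q))=-3\nu_p(2Q)$. If $Q$ reduces to a point of order $2$, then $x(Q)^2+2$ is a unit, so \eqref{eqn:dup} gives $\nu_p(2Q)=v_p(y(Q))$. If that point is $(0,0)$, the equation of $E$ also gives $v_p(x(Q))=2v_p(y(Q))$. In all other cases $x(Q)$ and $y(Q)$ are units and $\nu_p(2Q)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:input} in case \textup{(E)}]
Let $P_1$ be as in (H). Choose $P=dP_1$, where $d$ is a positive multiple of $4$ such that $P$ lies in the $2$-adic formal group and $v_2(t_1)\ge4$. The formal logarithm has the form $z+\sum_{i\ge2}c_iz^i/i$ with $c_i\in\Z$, so it lies in $z(1+8\Z_2)$ when $v_2(z)\ge4$. Hence
\begin{equation}\label{eqn:2adic}
t_n\in nt_1(1+8\Z_2)\qquad\text{for all }n.
\end{equation}
The algebra $(2,m)$ is unramified at $2$ exactly when the odd part of $m$ is $\pm1$ modulo $8$. After replacing $P$ by $3P$ if necessary, we may therefore assume that $(2,t_1)$ is unramified at $2$. The double cover $z^2=x^2+2$ of $E$ has genus $3$. By Faltings's theorem, after replacing $P$ by some $2^iP$ we may also assume that $s_1$ is not a square. Since $d$ is even, $\Z P=NE(\Q)$ for an even $N>0$. Finally, choose a prime $b$ modulo which both $2$ and $s_1$ are nonzero nonsquares. Then $b\in\Omega$.

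(a) Let $p\in\Omega$. Since $P\in4E(\Q)$, Lemma~\ref{lem:E}(1) shows that $o_p$ is odd. If $o_p\nmid n$, then $\nu_p(2nP)=0$, so $v_p(t_n)=0$ by Lemma~\ref{lem:E}(2). If $o_p\mid n$, the formula comes from the formal group. Since $\#E(\F_3)=4$, we have $o_3=1$.

(b) This follows from \eqref{eqn:2adic} and the choice of $P$.

(c) Let $\ell$ be a large prime. By (H), the algebra $(2,y(P_1)y(\ell P_1))$ is nontrivial. It can ramify only at $2$ and in $\Omega$, so by Hilbert reciprocity it ramifies at some $p\in\Omega$. Lemma~\ref{lem:E}(2) gives
\[
\nu_p(2\ell P_1)\not\equiv\nu_p(2P_1)\pmod 2 .
\]
If $\nu_p(2P_1)>0$, this forces $p=\ell$, which can happen for only finitely many $\ell$. So $2P_1$ has order $\ell$ modulo $p$, and $\nu_p(2\ell P_1)$ is odd. Since $\#E(\F_p)$ is even, Hasse's bound gives $2\ell\le(\sqrt p+1)^2$, so $p>\ell$. As $\ell>d$, it follows that $o_p=\ell$ and $v_p(t_\ell)=\nu_p(2\ell P_1)$. Thus $p$ is a witness.

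(d) Since $wP\equiv P\pmod b$, the number $s_w$ is a nonsquare unit at $b$, so $(b,s_w)$ is ramified there. Writing $x=x(wP)$, the number $s_w=x^2(1+2/x^2)$ is a square in $\R$ and in $\Q_2$. So the other ramified places are odd primes, and by reciprocity there is at least one.

Let $p\in\Sigma_w$. Then $v_p(s_w)$ is odd. It is therefore positive, since $v_p(s_w)=2v_p(x)$ when $v_p(x)<0$. Thus $x^2\equiv-2$ and $y(wP)$ is a unit. By \eqref{eqn:dup}, the point $2wP$ reduces to $(0,0)$ and $v_p(x(2wP))=2v_p(s_w)$. So $o_p=4w$, and $4w\le\#E(\F_p)\le2p+1$ gives $p>w$. By Lemma~\ref{lem:E}(3), $\nu_p(4wP)=v_p(s_w)$. If $2w\mid n$, then $nP$ reduces to the origin or to $(0,0)$, and in both cases
\[
v_p(t_n)=\nu_p(2nP)=v_p(s_w)+v_p(n).
\]
If $2w\nmid n$, then $v_p(t_n)=0$ by Lemma~\ref{lem:E}(2).
\end{proof}

\begin{remark}\label{rmk:H}
Hypothesis (H) was used only for part (c). Suppose that $P_1\in2E(\Q)$ is $2$-adically close to the origin. Then \eqref{eqn:dup} and \eqref{eqn:2adic} show that \eqref{eqn:H} has no $\Q_2$-point for any $\ell\equiv\pm3\pmod8$, which disposes of half of the primes.

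For the other half we have only a heuristic, of the kind used in \cite[\S1.4]{BLRN}. Take $P_1=3P_0$. If \eqref{eqn:H} is soluble and $\ell$ is large, then two coprime integers must both be norms from $\Q(\sqrt2)$. They are the parts of $\prod_{p\neq2}p^{\nu_p(2\ell P_1)}$ supported on the primes modulo which $2P_0$ has order $\ell$ and order $3\ell$. Each has logarithm of size about $\ell^2$, so each should be a norm with probability $O(1/\ell)$, and $\sum\ell^{-2}$ converges.

In case (M) one congruence settles every $\ell$, because $4^\ell$ tends to $0$ in $\Q_2$ and never returns near $4$. On an elliptic curve the local groups are compact, and there are primes $\ell$ for which $\ell P_1$ is close to $P_1$ at any given finite set of places. So no fixed finite set of places can establish (H).
\end{remark}

\end{document}
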